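\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Log}{Log}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}

\title[A short proof of the Arendt--Chalendar theorem]
{A short proof of the Arendt--Chalendar theorem on holomorphic semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a $C_0$-semigroup on a Banach space $X$ of holomorphic functions
on $\Omega$ has a generator of the form $Af=Gf'$. For bounded domains without
isolated boundary points, Arendt and Chalendar showed that the semigroup
consists of composition operators if $X$ contains the identity, satisfies a
density condition and has $\Omega$ as maximal domain. We give a short proof,
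which uses a single orbit of $G$ and is valid on every domain in $\C$.
\end{abstract}
\maketitle

\section{Introduction}
Consider a domain $\Omega\subset\C$, a Banach space $X$ of holomorphic
functions on $\Omega$, and a holomorphic function $G:\Omega\to\C$. When the
solutions of $u'=G(u)$ stay in $\Omega$ for all positive times, they form a
global semiflow $\varphi$. If the operators $f\mapsto f\circ\varphi(t,\cdot)$
then form a $C_0$-semigroup on $X$, differentiation at $t=0$ shows that its
generator acts by $f\mapsto Gf'$. This note concerns the converse question:

\begin{center}
if the generator of a $C_0$-semigroup $T$ on $X$ acts by $f\mapsto Gf'$,\\
must $T$ be induced by a global semiflow?
\end{center}

Avicou, Chalendar and Partington \cite{ACP} proved that it must for
quasicontractive semigroups on the Hardy space $H^2(\D)$ and the Dirichlet
space. Gallardo-Guti\'errez and Yakubovich \cite{GY} removed
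quasicontractivity and covered all spaces on the unit disc into which
$\Hol(\overline{\D})$ embeds continuously. For other domains, Arendt and
Chalendar \cite{AC} found two criteria. The first, \cite[Theorem~3.2]{AC}, is
an evaluation condition $(E)$, which excludes spaces such as the disc algebra.
The second, \cite[Theorem~4.1]{AC}, is their main theorem and the harder of the
two. It requires that $X$ contain the identity and satisfy a density condition
$(D)$, and that $\Omega$ be maximal for $X$, bounded, and without isolated
boundary points.

Versions for weighted composition operators were later obtained under condition
$(E)$ by Bernard \cite{Be}, and in the setting of \cite{GY} by
Gallardo-Guti\'errez, Siskakis and Yakubovich \cite{GSY}; see also \cite{Kr}
and the survey \cite{CP}. We know of no proof of \cite[Theorem~4.1]{AC} other
than the original one.

Here we give a simpler proof, which also dispenses with boundedness and with
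the assumption on the boundary. We keep the strategy of \cite{AC}: if an orbit
has a finite lifetime, then all functions in $X$ extend across a common
boundary point. As in \cite{AC,GY}, we apply the semigroup to the identity
function. Two things are done differently. First, we do so at \emph{half} the
lifetime of the orbit, and obtain a holomorphic function $\psi$ which maps the
first half of the orbit onto the second. No other orbit is needed. Secondly, we
never invert $\psi$. We only use that a sequence $(g_k)$ converges uniformly on
$\psi(U)$ whenever $(g_k\circ\psi)$ converges uniformly on $U$. Extending
functions as uniform limits from a dense subspace is a standard device, familiar
from analytic bounded point evaluations \cite[Chap.~II]{Co}.

Section~\ref{sec:flows} fixes the setting. Section~\ref{sec:E} proves two known
elementary lemmas and recovers the first criterion from them. The main theorem
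is proved in Section~\ref{sec:max}, and the argument is compared with the
original in Section~\ref{sec:concl}. Section~\ref{sec:hyp}, which is not needed
for the proof, examines the remaining hypotheses.

\section{Local semiflows}\label{sec:flows}
Throughout, $\Omega\subset\C$ is non-empty, open and connected, and
$G\in\Hol(\Omega)$. The open disc with centre $w$ and radius $r$ is written
$D(w,r)$. For $z\in\Omega$, let
\[\varphi(\cdot,z):[0,\tau(z))\to\Omega\]
be the maximal solution of $u'=G(u)$, $u(0)=z$. The semiflow $\varphi$ is
\emph{global} if $\tau\equiv\infty$. Besides existence and uniqueness
\cite[Chap.~8]{HS}, we need one fact about differential equations:
\begin{equation}\label{eq:exit}
\text{if } t_n\uparrow\tau(z)<\infty, \text{ then } (\varphi(t_n,z))_n
\text{ has no limit in }\Omega.
\end{equation}
Indeed, by the Picard--Lindel\"of theorem, the solutions starting near such a
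limit would exist for a common positive time, and would prolong
$\varphi(\cdot,z)$ beyond $\tau(z)$.

By $X$ we always mean a Banach space with $X\hookrightarrow\Hol(\Omega)$. This
says that $X$ is a subspace of $\Hol(\Omega)$ in which norm convergence implies
uniform convergence on compact sets. (By the uniform boundedness principle, it
is equivalent to ask that the point evaluations be continuous.) Finally, $T$ is
always a $C_0$-semigroup on $X$ whose generator $A$ satisfies
\[Af=Gf'\qquad (f\in D(A)).\]
Recall that $D(A)$ is dense and invariant under $T$, and that for $f\in D(A)$
the map $t\mapsto T(t)f$ is of class $C^1$ with derivative $AT(t)f$
\cite[Chap.~II, \S 1]{EN}.

\section{Orbits and the evaluation condition}\label{sec:E}
The \emph{evaluation condition} of \cite{AC} reads as follows.
\begin{itemize}
\item[$(E)$] Whenever $(z_n)\subset\Omega$ converges in $\C\cup\{\infty\}$ and
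$(f(z_n))$ converges in $\C$ for every $f\in X$, the limit of $(z_n)$ lies in
$\Omega$.
\end{itemize}

\begin{thm}[\cite{AC}, Theorem 3.2]\label{th:E}
If $(E)$ holds, then $\varphi$ is global, $T(t)f=f\circ\varphi(t,\cdot)$ for
all $f\in X$ and $t\geq0$, and $D(A)=\{f\in X:Gf'\in X\}$.
\end{thm}

Neither of the next two lemmas assumes $(E)$. The first is the method of
characteristics, as in \cite[Claim~1]{GY} and \cite[Lemma~3.5]{AC}. The second
is the closing argument in the proof of \cite[Theorem~3.2]{AC}.

\begin{lem}\label{lem:orbit}
If $f\in X$, $z\in\Omega$, $s,t\geq0$ and $s+t<\tau(z)$, then
\[(T(t)f)(\varphi(s,z))=f(\varphi(s+t,z)).\]
\end{lem}
\begin{proof}
Both sides are continuous in $f$, so we may take $f\in D(A)$. Then
$v(r,\zeta):=(T(r)f)(\zeta)$ is of class $C^1$ and $v_r=Gv_\zeta$. By the chain
rule, $r\mapsto v(t-r,\varphi(s+r,z))$ has derivative zero on $[0,t]$. Its
values at $0$ and $t$ are the two sides of the formula.
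\end{proof}

\begin{lem}\label{lem:global}
If $\varphi$ is global, then $T(t)f=f\circ\varphi(t,\cdot)$ for all $f\in X$
and $t\geq0$, and $D(A)=\{f\in X:Gf'\in X\}$.
\end{lem}
\begin{proof}
The formula is Lemma~\ref{lem:orbit} with $s=0$, and the inclusion ``$\subset$''
holds by assumption. Suppose that $f$ and $g:=Gf'$ belong to $X$. Integrating
$\frac{d}{ds}f(\varphi(s,z))=g(\varphi(s,z))$ for each $z$ gives
$T(t)f-f=\int_0^tT(s)g\,ds$. Hence $(T(t)f-f)/t\to g$ in $X$ as
$t\downarrow0$, that is, $f\in D(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:E}]
If $\tau(z)<\infty$, choose $t_n\uparrow\tau(z)$ such that
$z_n:=\varphi(t_n,z)$ converges in $\C\cup\{\infty\}$. By
Lemma~\ref{lem:orbit}, $f(z_n)=(T(t_n)f)(z)$, which converges for every
$f\in X$. So $(E)$ contradicts \eqref{eq:exit}. Thus $\varphi$ is global and
Lemma~\ref{lem:global} applies.
\end{proof}

\section{Spaces with maximal domain}\label{sec:max}
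Put $e_1(z)=z$. For $w\in\partial\Omega$ and $\varepsilon>0$, let
\[X_{w,\varepsilon}:=\{f\in X: f\text{ has an extension }
\widetilde f\in\Hol(\Omega\cup D(w,\varepsilon))\}.\]
Following \cite{AC}, we call $\Omega$ \emph{maximal} for $X$ if
$X_{w,\varepsilon}\neq X$ for all such $w$ and $\varepsilon$. The
\emph{density condition} is:
\begin{itemize}
\item[$(D)$] For each $w\in\partial\Omega$, some $X_{w,\varepsilon}$ is dense
in $X$.
\end{itemize}

The next statement is \cite[Theorem~4.1]{AC} without the assumptions that
$\Omega$ is bounded and has no isolated boundary points.

\begin{thm}\label{th:main}
Assume that $e_1\in X$, that $(D)$ holds and that $\Omega$ is maximal for $X$.
Then $\varphi$ is global,
\[(T(t)f)(z)=f(\varphi(t,z))\qquad(f\in X,\ t\geq0,\ z\in\Omega),\]
and $D(A)=\{f\in X:Gf'\in X\}$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:global}, it is enough to prove that $\varphi$ is global.
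Suppose that $\tau(z)=2t<\infty$ for some $z\in\Omega$. Take $s_n\in[0,t)$ with
$s_n\uparrow t$, and consider the following points of $\Omega$:
\[a:=\varphi(t,z),\qquad a_n:=\varphi(s_n,z),\qquad w_n:=\varphi(s_n+t,z).\]
Then $a_n\to a$ and, by Lemma~\ref{lem:orbit},
\begin{equation}\label{eq:points}
(T(t)f)(a_n)=f(w_n)\qquad(f\in X).
\end{equation}
In particular, $\psi:=T(t)e_1$ satisfies $w_n=\psi(a_n)\to\psi(a)=:w$, and
$w\in\partial\Omega$ by \eqref{eq:exit}. Thus $\psi(a_n)\neq\psi(a)$, so
$a_n\neq a$ and $\psi$ is not constant.

Choose $\varepsilon$ such that $X_{w,\varepsilon}$ is dense, and then an open
disc $U$ centred at $a$ with $\overline U\subset\Omega$ and
$\psi(U)\subset D(w,\varepsilon)$. By the open mapping theorem, $\psi(U)$
contains a disc $D(w,r)$.

Let $f\in X$, and let $f_k\in X_{w,\varepsilon}$ converge to $f$ in $X$. Then
\begin{equation}\label{eq:disc}
\widetilde f_k\circ\psi=T(t)f_k\quad\text{on }U
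\end{equation}
by the identity theorem, since by \eqref{eq:points} the two sides agree at all
$a_n\in U$. The right-hand side converges uniformly on $U$ as $k\to\infty$.
Hence $(\widetilde f_k)$ converges uniformly on $\psi(U)\supset D(w,r)$. On
$\Omega$ it converges to $f$, so its limit is a holomorphic extension of $f$ to
$\Omega\cup D(w,r)$. Therefore $X_{w,r}=X$, contrary to maximality.
\end{proof}

\begin{exam}\label{ex:classical}
a) Let $\Omega=\D$. Suppose that the polynomials form a dense subspace of $X$
and that $1/(z-c)\in X$ whenever $|c|>1$. Then $e_1\in X$ and $(D)$ holds.
Moreover $\D$ is maximal, because $1/(z-c)\notin X_{w,\varepsilon}$ when
$c\in D(w,\varepsilon)$. This covers the disc algebra and all the spaces of
\cite[Section~5]{AC}: the Hardy and Bergman spaces with $1\leq p<\infty$, the
Dirichlet space, $VMOA$ and the little Bloch space.

b) For $\Omega=\C$ the boundary is empty, so the theorem applies to every
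$X\hookrightarrow\Hol(\C)$ which contains $e_1$.
\end{exam}

\section{Conclusion}\label{sec:concl}
The whole proof of Theorem~\ref{th:main} consists of Lemmas~\ref{lem:orbit}
and~\ref{lem:global} and the three paragraphs above. The proof in \cite{AC}
also passes through an identity of the form \eqref{eq:disc}, taken at the full
lifetime $t_0$ and near the initial point of the orbit. It needs three further
arguments, none of which occurs here.
\begin{enumerate}
\item To ensure that $T(t_0)e_1$ is not constant, it treats only small $t_0$,
and ends with a continuation argument to reach all times. Here $\psi$ is
non-constant because $\psi(a_n)\in\Omega$ and $\psi(a)\notin\Omega$.
\item To apply the identity theorem, it shows that the nearby points with
lifetime greater than $t_0$ form a non-empty open set. This uses the flow in
negative time and the dependence of solutions on their initial values. Here the
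orbit itself supplies the points $a_n$.
\item To construct the extensions, it finds a non-critical point of
$T(t_0)e_1$ lying over $\partial\Omega$, inverts this function locally, and
checks that the resulting functions agree with the given ones on $\Omega$. This
is where the assumption on the boundary enters. Here critical points play no
role, and the extension agrees with $f$ by construction.
\end{enumerate}

\section{The remaining hypotheses}\label{sec:hyp}
Maximality cannot be omitted from Theorem~\ref{th:main}, by the construction in
\cite[Proposition~3.8]{AC}. The hypothesis $e_1\in X$ served only to produce
$\psi$. On a bounded domain, which is the setting of \cite{AC}, a local
substitute for $\psi$ always exists.

\begin{prop}\label{prop:bounded}
If $\Omega$ is bounded, Theorem~\ref{th:main} holds without the hypothesis
$e_1\in X$.
\end{prop}
\begin{proof}
Suppose that $\tau(z)=2t<\infty$ and define $a,a_n,w_n$ as before, so that
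\eqref{eq:points} holds. We have $a_n\neq a$, since otherwise the solution would
be periodic from time $s_n$ on, and so defined for all $t\geq 0$. By boundedness
and \eqref{eq:exit}, we may assume that $w_n\to w\in\partial\Omega$. Choose
$\varepsilon$ such that $X_{w,\varepsilon}$ is dense. By maximality $X$ contains
a non-constant function, hence so does $X_{w,\varepsilon}$; call it $p$. Near
$w$ we can write
\[\widetilde p=\widetilde p(w)+\kappa^m,\]
where $m\geq1$ and $\kappa$ is holomorphic and injective with $\kappa(w)=0$.

Let $q:=T(t)p$. Then $q(a_n)=p(w_n)$, and so $q(a)=\widetilde p(w)$. The
function $\zeta\mapsto q(a+\zeta^m)-q(a)$ vanishes at $0$, either identically
or to an order divisible by $m$. Near $0$ it therefore equals $\rho^m$, with
$\rho$ holomorphic and $\rho(0)=0$. Write $a_n=a+\zeta_n^m$, so that
$0\neq\zeta_n\to0$ and $\kappa(w_n)^m=\rho(\zeta_n)^m$ for large $n$. After
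passing to a subsequence and multiplying $\rho$ by an $m$th root of unity, we
have $\kappa(w_n)=\rho(\zeta_n)$.

Now $\psi:=\kappa^{-1}\circ\rho$ is holomorphic near $0$, with
$\psi(\zeta_n)=w_n\neq w=\psi(0)$. Take a small disc $U$ centred at $0$ such
that $\psi(U)\subset D(w,\varepsilon)$ and $a+\zeta^m\in\Omega$ for all
$\zeta\in\overline U$. Again $\psi(U)$ contains a disc $D(w,r)$. If $f\in X$
and $X_{w,\varepsilon}\ni f_k\to f$, then \eqref{eq:points} and the identity
theorem give
\[\widetilde f_k(\psi(\zeta))=(T(t)f_k)(a+\zeta^m)\qquad(\zeta\in U).\]
So $(\widetilde f_k)$ converges uniformly on $D(w,r)$, and we reach the same
contradiction $X_{w,r}=X$.
\end{proof}

\begin{exam}
Boundedness and the hypothesis $e_1\in X$ cannot both be omitted. Let
$\Omega=\{|z|>1\}$, and let $X$ consist of the functions $f(z)=g(1/z)$ with $g$
in the disc algebra, under the supremum norm. The polynomials in $1/z$ are
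dense, so $(D)$ holds. The functions $1/(z-c)$ with $|c|<1$ show that $\Omega$
is maximal. Composing $g$ with the automorphisms
$\zeta\mapsto(\zeta+\tanh t)/(1+\zeta\tanh t)$ of $\D$ defines a
$C_0$-semigroup on $X$ with $Af=(1-z^2)f'$. But the solution $\coth(t-1)$ of
$u'=1-u^2$ blows up at $t=1$.
\end{exam}

\begin{exam}
Condition $(D)$ cannot be omitted. Let
\[\Omega=\{1<|z|<e\}\setminus(-\infty,0).\]
Let $X$ consist of the functions $f=g\circ\Log$, where $g$ is holomorphic,
bounded and uniformly continuous on the strip $0<\operatorname{Re}\zeta<1$, with
$\|f\|:=\|g\|_\infty$. Then $X$ contains $e_1$, the principal square root, and
$1/(z-c)$ for $|c|\notin[1,e]$. The square root does not extend to any point of
the open slit, and the functions $1/(z-c)$ take care of the two circles, so
$\Omega$ is maximal. The translations $g\mapsto g(\cdot+it)$ define a
$C_0$-semigroup on $X$ with $Af=izf'$. But every orbit $e^{it}z$ reaches the
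slit in finite time.
\end{exam}

\begin{thebibliography}{99}

\bibitem{AC} W. Arendt and I. Chalendar, \emph{Generators of semigroups on
Banach spaces inducing holomorphic semiflows}, Israel J. Math. 229 (2019),
165--179. Statement numbers refer to arXiv:1803.06552.

\bibitem{ACP} C. Avicou, I. Chalendar and J.R. Partington, \emph{A class of
quasicontractive semigroups acting on Hardy and Dirichlet space}, J. Evol. Equ.
15 (2015), 647--665.

\bibitem{Be} E. Bernard, \emph{Weighted composition semigroups on Banach spaces
of holomorphic functions}, arXiv:2201.11042.

\bibitem{CP} I. Chalendar and J.R. Partington, \emph{Semigroups of weighted
composition operators on spaces of holomorphic functions}, arXiv:2201.09249.

\bibitem{Co} J.B. Conway, \emph{The Theory of Subnormal Operators}, Amer. Math.
Soc., Providence, RI, 1991.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for
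Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{GSY} E.A. Gallardo-Guti\'errez, A.G. Siskakis and D. Yakubovich,
\emph{Generators of $C_0$-semigroups of weighted composition operators},
arXiv:2110.05247.

\bibitem{GY} E.A. Gallardo-Guti\'errez and D. Yakubovich, \emph{On generators
of $C_0$-semigroups of composition operators}, Israel J. Math. 229 (2019),
487--500; arXiv:1708.02259.

\bibitem{HS} M. Hirsch and S. Smale, \emph{Differential Equations, Dynamical
Systems, and Linear Algebra}, Academic Press, New York, 1974.

\bibitem{Kr} K. Kruse, \emph{Weighted composition semigroups on spaces of
continuous functions and their subspaces}, arXiv:2207.05384.

\end{thebibliography}

\end{document}
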